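\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[square,semicolon]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\co}{co}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{v^{\ast}}
\newcommand{\vd}{v^{\ast\ast}}

\title{Why Is the Duality Gap Often Zero?\\ A Counting Proof for Partially Nonconvex Optimization}
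\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a separable optimization problem with $m$ coupling constraints and $I$ random functions, of which $C$ are convex. H\"ubner proved that its duality gap is zero with probability at least $\binom{C}{m+1}/\binom{I}{m+1}$ if the convex hulls of the epigraphs are i.i.d., and extended this bound to the whole distribution of the gap. We give a short, self-contained proof of both results. Instead of selecting a random set of exceptional indices and determining its law, we count the positions that the nonconvex functions could occupy without creating a gap. One deterministic lemma suffices for this count. The proof needs only exchangeability and allows $m+1$ to be replaced by $m$, which makes the bound for a zero gap sharp.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} duality gap, partially nonconvex optimization, double counting, exchangeability, Shapley--Folkman lemma}

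\smallskip
\noindent{\small\textbf{\textit{MSC2020---}} Primary: 90C46; Secondary: 90C26, 60D05}

\section{Introduction}

A market with indivisible bids need not have a Walrasian equilibrium, because its welfare maximization problem can have a duality gap. In the European day-ahead electricity auction, this gap is nevertheless often absent. Examining nine countries separately over 281 days, \citet{hubner} found three in which it vanished on more than 80\% of the days. He explained this qualitatively by a theorem on random separable problems: if most of the functions are convex, a zero gap is likely.

This article gives a simpler proof of that theorem. We hold the convexified problem fixed and ask where the nonconvex functions could be placed without changing its value. In every realization, all placements that avoid a certain set of $m$ indices have this property. By symmetry, the actual placement is as likely to have it as any other. Dividing one binomial coefficient by another then gives the theorem.

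Section~\ref{sec:problem} states the problem and the bound to be proved, Section~\ref{sec:example} gives an extremal example, and Section~\ref{sec:literature} reviews the work on which we draw. The proofs are in Section~\ref{sec:gap}, which ends with a comparison to the original argument. Section~\ref{sec:conclusion} concludes.

\subsection{Partially Nonconvex Optimization}\label{sec:problem}

Let $\cI=\{1,\ldots,I\}$ and $\cK=\{1,\ldots,m\}$, and let $f_i=(f_i^0,\ldots,f_i^m)$, $i\in\cI$, be functions from $\R^n$ to $(\R\cup\{\infty\})^{m+1}$. We write $\dom f_i$ for the set on which all components are finite and $\epi f_i=\{(x,z)\in\R^n\times\R^{m+1}\mid z\ge f_i(x)\}$ for the epigraph. The value function and the dual function are
\begin{align*}
 v(b)&:=\inf\Big\{\sum_{i\in\cI}f_i^0(x_i)\;\Big|\;x_i\in\dom f_i\ \ \forall i\in\cI,\quad \sum_{i\in\cI}f_i^k(x_i)\le b^k\ \ \forall k\in\cK\Big\},\\
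 g(\lambda)&:=\sum_{i\in\cI}\;\inf_{x_i\in\dom f_i}\Big[f_i^0(x_i)+\sum_{k\in\cK}\lambda_kf_i^k(x_i)\Big].
\end{align*}
The primal value is $\vp:=v(0)$, the dual value is $\vd:=\sup_{\lambda\ge0}g(\lambda)$, and $\vp-\vd$ is the duality gap.

The indices are split into a set $\cC$ of size $C$, whose functions are convex, and a set $\cN$ of size $N=I-C$, whose functions need not be. For regular random functions whose epigraphs have independent and identically distributed (i.i.d.) convex hulls, the main theorem of \citet[Theorem~1]{hubner} states that
\begin{equation}\label{eq:original}
 \Pr[\vp=\vd]\;\ge\;\binom{C}{m+1}\Big/\binom{I}{m+1}.
\end{equation}
His Theorem~2 extends~\eqref{eq:original} to nonzero gaps when $v$ is Lipschitz continuous, and his Theorem~3 estimates how likely this is. Our Theorems~\ref{thm:zero}--\ref{thm:lipschitz} contain these three results, with the same numbering. In the first two, exchangeability replaces the i.i.d.\ assumption, and $m$ may replace $m+1$.

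\subsection{Example}\label{sec:example}

A seller holds $\beta=m/(m+1)$ units of each of $m\ge1$ goods. There are $I\ge m$ buyers, whose valuations $w_i$ are independent and uniform on $[0,1]^m$. A buyer in $\cC$ accepts any bundle in the simplex $\Delta=\{x\in\R^m_{\ge0}\mid\sum_kx_k\le1\}$. A buyer in $\cN$ accepts only a vertex of $\Delta$. On these domains, put
\[
 f_i^0(x_i)=-w_i\cdot x_i,\qquad f_i^k(x_i)=x_{ik}-\beta/I\quad(k\in\cK).
\]
The convex hulls of the epigraphs are i.i.d., and $\vd$ is the value of the linear program in which every buyer accepts all of $\Delta$.

Almost surely, all valuations are positive and this linear program has a unique solution. The solution exhausts every good, since the total stock $m\beta<I$ always leaves some buyer with spare capacity. As $m\beta>m-1$, the number $\tau$ of buyers it serves is at least $m$. As $\beta<1$, none of them receives a vertex. The gap is therefore zero exactly when all served buyers lie in $\cC$. Given $\tau$, symmetry shows that this has probability $\binom{C}{\tau}/\binom{I}{\tau}\le\binom{C}{m}/\binom{I}{m}$.

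Thus no general lower bound can exceed $\binom{C}{m}/\binom{I}{m}$. Theorem~\ref{thm:zero} attains this value.

\subsection{Literature Review}\label{sec:literature}

Three lines of work bear on our proof.

First, the model and the original theorems are due to \citet{hubner}, and we know of no proofs other than his. For welfare maximization under a relative interior condition, his Propositions~5 and~6 already have $m$ in place of $m+1$. They are obtained by a second route, through equilibrium prices, demand sets, and the Shapley--Folkman lemma. From his work we also take the observation that extreme points are the right objects to track, because they depend only on the convex hulls.

Second, the geometry is classical. The Shapley--Folkman lemma appeared in \citet{starr}, and \citet{aubin} applied it to duality gaps. \citet{artstein} proved it by looking at extreme points. \citet{udell} reduced the number of exceptional indices from $m+1$ to $m$ for linear constraints, and \citet{bi} refined this further. The relation between Lagrange duality and convexification is studied by \citet{lemarechal}. Our Lemma~\ref{lem:point} is a statement of this known type, and its linear dependence step is the standard one, which H\"ubner uses too. We prove the lemma directly and invoke none of these results.

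Third, averaging over index sets of a given size, when only a few indices matter in each realization, is a familiar device in the analysis of random sampling. Examples are the sampling lemma of \citet{gartner} and the bound on constraint violation of \citet{calafiore}. Our contribution is to apply it to the placement of the nonconvex functions.

\section{Duality Gap}\label{sec:gap}

We fix the assumptions and notation in Sections~\ref{sec:assumptions} and~\ref{sec:preliminaries} and prove the main theorem in Section~\ref{sec:zero}. Section~\ref{sec:nonzero} applies the same count to nonzero gaps. Section~\ref{sec:lipschitz}, on which neither result depends, treats the Lipschitz condition.

\subsection{Assumptions}\label{sec:assumptions}

The $f_i$ are random functions on a complete probability space. The partition $\cI=\cC\cup\cN$ and a constant $\gamma\ge 0$ are deterministic. We write $H_i:=\co(\epi f_i)$ and call these sets the \textit{hulls}.

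\begin{assumption}\label{ass}
Throughout, we require the following, with (a) and (b) holding almost surely.
\begin{enumerate}[label=(\alph*)]
 \item \textit{Regular}: Each $f_i$ is lower semicontinuous, has a nonempty compact domain, and maps this domain into $[-\gamma,\gamma]^{m+1}$. The problem defining $\vp$ is feasible.
 \item \textit{Partially nonconvex}: $\epi f_i=H_i$ for all $i\in\cC$.
 \item \textit{Measurable}: The epigraphs and hulls are random closed sets, that is, meeting a given open set is an event.
 \item \textit{Exchangeable}: Permuting the indices does not change the law of $(H_1,\ldots,H_I)$.
\end{enumerate}
\end{assumption}

These conditions hold under Assumption~1 of \citet{hubner}, where the hulls are i.i.d. Closedness in~(c) is no restriction. By~(a), $\epi f_i$ is the sum of the compact set $\{(x,z)\in\epi f_i\mid z\le\gamma\one\}$ and the cone $\{0\}\times\R^{m+1}_{\ge0}$, where $\one$ is the all-ones vector. Hence $H_i$ is the sum of a compact convex set and the same cone. The routine check that our events are measurable is deferred to Remark~\ref{rem:measurable}.

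\subsection{Preliminaries}\label{sec:preliminaries}

Let $H:=H_1\times\cdots\times H_I$, with points $y=(y_i)_{i\in\cI}$ and $y_i=(x_i,z_i)$. The objective and the constraints become the linear maps
\[
 c(y):=\sum_{i\in\cI}z_i^0\in\R,\qquad a(y):=\Big(\sum_{i\in\cI}z_i^k\Big)_{k\in\cK}\in\R^m .
\]
On $H$, the $x_i$ are bounded and $z_i\ge-\gamma\one$. Therefore
\begin{equation}\label{eq:compact}
 \{y\in H\mid c(y)\le R,\ a(y)\le R\one\}\quad\text{is compact for every }R\in\R .
\end{equation}
A linear function has the same infimum over a set as over its convex hull, so
\begin{equation}\label{eq:g}
 g(\lambda)=\inf_{y\in H}\,\big[c(y)+\lambda\cdot a(y)\big]\qquad\text{for }\lambda\ge0 .
\end{equation}
Thus $\vd$ is a symmetric function of the hulls, and weak duality takes the form
\begin{equation}\label{eq:weak}
 c(y)\ge\vd\qquad\text{for all }y\in H\text{ with }a(y)\le0 .
\end{equation}
In particular, $-I\gamma\le g(0)\le\vd\le\vp\le I\gamma$.

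We call an index $i$ \textit{fractional} at $y\in H$ if $y_i$ is not an extreme point of $H_i$, that is, if $y_i\pm e_i\in H_i$ for some $e_i\ne0$. A point of $H_i\setminus\epi f_i$ is a proper convex combination of distinct points of $\epi f_i$, so it is not extreme. With Assumption~\ref{ass}(b), this gives
\begin{equation}\label{eq:epi}
 f_i(x_i)\le z_i\qquad\text{unless $i\in\cN$ and $i$ is fractional at $y$.}
\end{equation}

\subsection{Zero Duality Gap}\label{sec:zero}

We look for a primal solution in the set
\[
 Y:=\{y\in H\mid c(y)=\vd,\ a(y)=0\},
\]
which is determined by the hulls alone.

\begin{lemma}\label{lem:point}
The set $Y$ contains a point at which at most $m$ indices are fractional.
\end{lemma}
\begin{proof}
The image of $H$ under $(c,a)$ is convex and, by~\eqref{eq:compact}, closed. If it missed the point $(\vd,0)$, strict separation would give $(\mu,\lambda)\in\R\times\R^m$ with
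\[
 \mu\vd<\inf_{y\in H}\,\big[\mu c(y)+\lambda\cdot a(y)\big].
\]
Here $(\mu,\lambda)\ge0$, because each $z_i^k$ can be increased without bound, and $\mu\ne0$, because feasibility provides a $y\in H$ with $a(y)\le0$. Then~\eqref{eq:g} gives $\vd<g(\lambda/\mu)$, contrary to the definition of $\vd$. So $Y$ is nonempty, and it is compact by~\eqref{eq:compact}.

Take $y\in Y$ of largest Euclidean norm, and suppose that $m+1$ indices are fractional at $y$. Their directions $e_i$, each placed in its own block, span a space of dimension $m+1$. This space contains a vector $d\ne0$ with $a(d)=0$, and after scaling $d$ down we have $y\pm d\in H$. Applying~\eqref{eq:weak} to both points gives $c(d)=0$, so both lie in $Y$. But one of them has a larger norm than $y$.
\end{proof}

The main theorem now follows by counting. The choice $q=m+1$ gives~\eqref{eq:original}, and $q=m$ gives the bound attained in Section~\ref{sec:example}. Binomial coefficients outside their usual range are zero.

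\begin{theorem}\label{thm:zero}
For every integer $q$ with $m\le q\le I$,
\[
 \Pr[\vp=\vd]\;\ge\;\binom{C}{q}\Big/\binom{I}{q}.
\]
\end{theorem}
\begin{proof}
Call a set $\cA\subseteq\cI$ of size $N$ \textit{good} if there is a $y\in Y$ at which no index of $\cA$ is fractional. If $\cN$ is good, then by~\eqref{eq:epi} the corresponding $(x_i)_{i\in\cI}$ is feasible and costs at most $\vd$, so $\vp=\vd$.

Goodness depends only on the hulls, and relabeling the hulls relabels the good sets. By exchangeability, all sets of size $N$ are therefore good with the same probability. By Lemma~\ref{lem:point}, almost every realization has $q$ indices such that all sets of size $N$ avoiding them are good. Hence
\[
 \binom{I}{N}\Pr[\cN\text{ is good}]\;=\;\mathbb{E}[\text{number of good sets}]\;\ge\;\binom{I-q}{N}.
\]
Finally, $\binom{I-q}{N}/\binom{I}{N}=\binom{C}{q}/\binom{I}{q}$, since $\binom{I}{q}\binom{I-q}{N}$ and $\binom{I}{N}\binom{C}{q}$ both count the pairs of disjoint subsets of $\cI$ of sizes $q$ and $N$.
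\end{proof}

The $q$ indices serve only to bound the number of good sets in each realization. We need no rule for choosing them, and their distribution plays no role.

\subsection{Nonzero Duality Gap}\label{sec:nonzero}

To bound the rest of the distribution, we tolerate $t$ fractional indices. The last assertion below, with $q=m+1$, is Theorem~2 of \citet{hubner}. Lipschitz constants refer to the norm $\|\cdot\|_\infty$.

\begin{theorem}\label{thm:nonzero}
For all integers $q$ and $t$ with $m\le q\le I$ and $0\le t\le q$,
\[
 \Pr\big[v(2\gamma t\one)\le\vd+2\gamma t\big]\;\ge\;\sum_{r=0}^{t}\frac{\binom{N}{r}\binom{C}{q-r}}{\binom{I}{q}} .
\]
If $v$ is almost surely Lipschitz continuous on $[0,2\gamma q]^m$ with constant $L$, then the same lower bound holds for $\Pr[\vp-\vd\le(L+1)2\gamma t]$.
\end{theorem}
\begin{proof}
Call a set $\cA\subseteq\cI$ of size $N$ \textit{$t$-good} if there is a $y\in Y$ at which at most $t$ indices of $\cA$ are fractional. If $\cN$ is $t$-good, then~\eqref{eq:epi} gives $f_i(x_i)\le z_i$ with at most $t$ exceptions. For each exception, replace $x_i$ by any point of $\dom f_i$, so that $f_i(x_i)\le\gamma\one\le z_i+2\gamma\one$. Summing over $i$ shows that $v(2\gamma t\one)\le\vd+2\gamma t$. Under the Lipschitz condition, it follows that $\vp=v(0)\le\vd+(L+1)2\gamma t$.

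By Lemma~\ref{lem:point}, almost every realization has a set $\cJ$ of size $q$ such that every $\cA$ of size $N$ with $|\cA\cap\cJ|\le t$ is $t$-good. Counting as before,
\[
 \Pr[\cN\text{ is $t$-good}]\;\ge\;\sum_{r=0}^t\frac{\binom{q}{r}\binom{I-q}{N-r}}{\binom{I}{N}}\;=\;\sum_{r=0}^t\frac{\binom{N}{r}\binom{C}{q-r}}{\binom{I}{q}} .
\]
The sums agree because the $r$th term of each is the proportion of pairs of subsets of sizes $q$ and $N$ that share exactly $r$ elements.
\end{proof}

\begin{remark}[Measurability]\label{rem:measurable}
We use two standard facts. The $\sigma$-algebra in Assumption~\ref{ass}(c) is the Borel $\sigma$-algebra of the Fell topology on closed sets, which is compact and metrizable and makes the relation $u\in F$ closed \citep{molchanov}. Moreover, a projection of a Borel set in a product of Polish spaces is universally measurable \citep[Theorem~21.10]{kechris}.

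Consider the condition $v(b)<s$ on the epigraphs, the condition $g(\lambda)<s$ on the hulls, and the condition ``$u\pm e\in F$ for some $e\ne0$'' on pairs $(F,u)$. Each describes a projection of a $\sigma$-compact set and is therefore Borel. The bound $\gamma$ makes $g$ continuous, so $\vd$ is a supremum over rational $\lambda$ and hence a Borel function of the hulls. Consequently, the tuples $(H_1,\ldots,H_I,y)$ in which $y$ shows $\cA$ to be $t$-good form a Borel set. Projecting out $y$ and using completeness, we see that ``$\cA$ is $t$-good'' is an event whose probability depends only on the joint law of the hulls. The case $t=0$ covers Theorem~\ref{thm:zero}.
\end{remark}

\subsection{Lipschitz Value Function}\label{sec:lipschitz}

Following \citet{hubner}, we measure the slack that the convex functions can provide by
\[
 \psi_i:=\min_{x_i\in\dom f_i}\;\max_{k\in\cK}f_i^k(x_i)\quad(i\in\cC),\qquad \delta:=-N\gamma-\sum_{i\in\cC}\psi_i .
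\]
His Lemmas~7--9 show that $\delta>0$ makes $v$ Lipschitz continuous on $[0,2\gamma(m+1)]^m$. The familiar device of moving toward a Slater point \citep{robinson} gives this in one step, with an explicit constant.

\begin{lemma}\label{lem:lipschitz}
If $\delta>0$, then $v$ is Lipschitz continuous on $\R^m_{\ge0}$ with constant $2\gamma C/\delta$.
\end{lemma}
\begin{proof}
Let $b,\tilde b\ge0$, $\varepsilon=\|b-\tilde b\|_\infty$, and $\theta=\varepsilon/(\varepsilon+\delta)$. Let $x$ be feasible for the right-hand side $\tilde b$. Choose $\hat x_i$ to attain $\psi_i$ for $i\in\cC$, and put $\hat x_i=x_i$ for $i\in\cN$. Then $\sum_if_i^k(\hat x_i)\le-\delta$ for all $k\in\cK$. The point $x'=(1-\theta)x+\theta\hat x$ differs from $x$ only at convex indices, so
\[
 \sum_{i\in\cI}f_i^k(x_i')\le(1-\theta)(b^k+\varepsilon)-\theta\delta=(1-\theta)b^k\le b^k\qquad\forall k\in\cK,
\]
and its cost exceeds that of $x$ by at most $2\gamma C\theta\le2\gamma C\varepsilon/\delta$. Thus $v(b)\le v(\tilde b)+2\gamma C\varepsilon/\delta$, and the same holds with $b$ and $\tilde b$ exchanged.
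\end{proof}

The probability of $\delta>0$ is estimated as in \citet{hubner}, by the Berry--Esseen theorem. It concerns $C$ i.i.d.\ variables with variance $\sigma^2>0$ and third absolute central moment $\rho<\infty$. The distribution function of their standardized sum differs from the standard normal distribution function $\Phi$ by at most $G\rho/(\sigma^3\sqrt C)$, with an absolute constant $G<0.4748$ \citep{shevtsova}.

\begin{theorem}\label{thm:lipschitz}
Let the hulls be i.i.d., and let $\psi_i$, $i\in\cC$, have mean $\bar\psi$, variance $\sigma^2>0$, and third absolute central moment $\rho$. Then $v$ is Lipschitz continuous on $\R^m_{\ge0}$ with probability at least
\[
 \Phi\Big(\frac{-N\gamma-C\bar\psi}{\sigma\sqrt C}\Big)-\frac{G\rho}{\sigma^3\sqrt C}.
\]
\end{theorem}
\begin{proof}
For $i\in\cC$, we have $\psi_i<s$ exactly when $H_i$ meets the open set $\{(x,z)\mid\max_{k\in\cK}z^k<s\}$. So the $\psi_i$ are i.i.d., and they lie in $[-\gamma,\gamma]$. Since $\Phi$ is continuous, the Berry--Esseen bound also holds for left limits of the distribution function. The displayed expression is therefore a lower bound on $\Pr[\sum_{i\in\cC}\psi_i<-N\gamma]=\Pr[\delta>0]$, and Lemma~\ref{lem:lipschitz} applies.
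\end{proof}

\subsection{Summary}\label{sec:summary}

The original proof of~\eqref{eq:original} passes through five lemmas. It projects the epigraphs to the value space, sets up two auxiliary programs there, identifies the dual value by a theorem of \citet{lemarechal}, proves attainment, and transfers the i.i.d.\ property to the projections. It then takes an extreme point of the solution set, selects an index set by random tie-breaking, and shows that this set is uniformly distributed. For nonzero gaps, it also introduces and bounds a Hausdorff measure of nonconvexity.

Here the only preparation is Lemma~\ref{lem:point}, which uses a separating hyperplane, a point of largest norm, and the linear dependence step common to both proofs. Working in the hulls themselves removes the projections and the auxiliary programs. Counting good sets removes the tie-breaking rule and the lemma on its distribution. For nonzero gaps, an arbitrary point of the domain takes the place of the measure of nonconvexity.

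\section{Conclusion}\label{sec:conclusion}

The bounds on the duality gap of a partially nonconvex problem rest on two facts. Each realization has $m$ indices outside which nonconvexity creates no gap, and the law of the hulls does not distinguish the nonconvex indices from the others. Counting turns these facts into the bound $\binom{C}{m}/\binom{I}{m}$ without any use of independence. By the example of Section~\ref{sec:example}, independence cannot improve this bound, so sharper estimates must use more about the functions themselves.

\end{document}
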